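\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{cmain}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\uu}{\mathcal U}
\newcommand{\us}{\mathbf U}
\newcommand{\bb}{\mathcal B}
\newcommand{\gr}{\mathcal G}
\newcommand{\cn}{\mathcal N}
\newcommand{\ww}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Unique expansions and the large gaps of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a positive integer and $q\in(1,M+1)$. The spectrum of $q$ is the set of values at $q$ of polynomials with coefficients in $\{0,1,\ldots,M\}$. When $q$ exceeds the generalized golden ratio, its gaps do not tend to zero. We show that for almost every such $q$ the large gaps are governed by the univoque set $\mathcal U_q$. For each $\varepsilon\in(0,1]$, the number of gaps of length at least $\varepsilon$ below $q^n$ is comparable to the number of words of length $n$ occurring in unique expansions. In particular, the number of such gaps below $T$ is $T^{\dim_H\mathcal U_q+o(1)}$. We also prove a dichotomy for the gap lengths, again for almost every $q$. If no number has exactly two $q$-expansions, then only finitely many lengths exceed any given $\varepsilon>0$. Otherwise the lengths are dense in $[0,1/2]$. The proofs combine transversality with Bourgain's projection theorem.
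\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $M\ge1$ be an integer and let $q\in(1,M+1)$. For a finite or infinite string $c=c_1c_2\ldots$ of digits from $\{0,1,\ldots,M\}$ put $\pi_q(c):=\sum_i c_iq^{-i}$. An infinite sequence $c$ with $\pi_q(c)=x$ is a \emph{$q$-expansion} of $x$. The numbers having one form the interval $I_q:=[0,u_q]$, where $u_q:=M/(q-1)$. We write $\uu_q$ for the set of numbers with exactly one $q$-expansion, and $\us_q$ for the set of these expansions.

Two lines of research go back to Erd\H os, Jo\'o and Komornik \cite{EJK}. The first concerns the size of $\uu_q$. Baker \cite{Ba} showed that $\uu_q$ contains interior points of $I_q$ when $q>\gr$, and none when $q<\gr$. Here $\gr$ is the \emph{generalized golden ratio}
\[
\gr:=\begin{cases}k+1&\text{if }M=2k,\\ \tfrac12\big(k+1+\sqrt{k^2+6k+5}\big)&\text{if }M=2k+1.\end{cases}
\]
Let $B_n(\us_q)$ be the set of words of length $n$ occurring in $\us_q$, and let $H(q)$ be the exponential growth rate of $\#B_n(\us_q)$. We use natural logarithms. By \cite{KKL,AllK} the function $H$ is a Devil's staircase, and
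\[
h(q):=\dim_H\uu_q=H(q)/\log q<1 .
\]
It is positive precisely above the Komornik--Loreti constant $q_{KL}$ (see \cite{GS} for $M=1$). The plateaus of $H$ and its bifurcation set $\bb$ were described in \cite{ABBK} and by Allaart, Baker and Kong \cite{ABK}.

The second line concerns the \emph{spectrum}
\[
X(q):=\Big\{\sum_{i=0}^n a_iq^i:\ n\ge0,\ a_i\in\{0,\ldots,M\}\Big\}=\{0=y_0<y_1<\cdots\}
\]
and its \emph{gaps} $(y_j,y_{j+1})$, all of which have length at most $1$. Building on Akiyama and Komornik \cite{AK}, Feng \cite{Fe} proved that there are arbitrarily short gaps if and only if $q$ is not a Pisot number. Long gaps are less well understood. Komornik conjectured that for $M=1$ the gap lengths tend to zero whenever $q<\gr$ is not a Pisot number (see \cite{AK,Fe}). For larger bases, Erd\H os and Komornik \cite{EK} exhibited infinitely many gaps of length $1$. Counts of gaps and descriptions of their lengths seem to be known only for Pisot numbers; see for instance \cite{FW}.

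Our aim is to describe the long gaps for almost every $q>\gr$. It turns out that the first theory supplies the answers to the second.

\subsection{The number of large gaps}
For $\ep>0$ let
\[
G_\ep(T):=\#\{j:\ y_{j+1}<T,\ y_{j+1}-y_j\ge\ep\}.
\]

\begin{main}\label{main:1}
For Lebesgue almost every $q\in(\gr,M+1)$ and every $\ep\in(0,1]$,
\[
G_\ep(q^n)\asymp\#B_n(\us_q)\qquad\text{as }n\to\infty,
\]
with constants depending on $q$ and $\ep$. Consequently there is an integer $d=d(q)\ge0$ such that
\[
G_\ep(T)\asymp T^{\dim_H\uu_q}(\log T)^d .
\]
\end{main}

So for a typical base, lowering the threshold from $1$ to $\ep$ multiplies the number of gaps by a bounded factor. Below $q_{KL}$ that number is polylogarithmic. For example, if $M=1$ then $G_\ep(T)\asymp\log T$ for almost every $q\in(1.62,1.75)$. The theorem also gives a second meaning to $\bb$. Up to a null set, $H$ is the exponential growth rate of $G_\ep(q^n)$, so $\bb$ is the bifurcation set of that rate.

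\subsection{The lengths of the gaps}
Let $\bb_2$ be the set of bases in which some number has exactly two expansions. It was introduced by Sidorov \cite{Si09} and studied further by Komornik and Kong \cite{KK}. A word $w$ of length $n$ is a \emph{prefix} of $x$ if some $q$-expansion of $x$ begins with $w$. Equivalently, the \emph{remainder}
\[
T_wx=T_{w,q}\,x:=q^n(x-\pi_q(w))
\]
lies in $I_q$. Let $S_n(x)$ be the set of remainders of the prefixes of $x$ of length $n$.

\begin{main}\label{main:2}
For Lebesgue almost every $q\in(\gr,M+1)$ the following statements are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $q\notin\bb_2$.
\item For each $\ep>0$, only finitely many numbers $\ell\ge\ep$ occur as gap lengths of $X(q)$.
\item The gap lengths of $X(q)$ are not dense in $[0,1/2]$.
\item For every $x\in I_q\setminus\uu_q$, the sets $S_n(x)$ converge to $I_q$ in the Hausdorff metric.
\end{enumerate}
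\end{main}

Both alternatives occur. Almost every $q$ with $\dim_H\uu_q<1/2$ lies outside $\bb_2$ (Lemma \ref{l41}). On the other hand, for $M=1$ the set $\bb_2$ contains all bases between the tribonacci number and $2$ \cite{Si09}.

Statement (iv) cannot hold when $q\in\bb_2$, but its exceptional set is still as small as possible in dimension.

\begin{cmain}\label{cor:3}
For almost every $q\in(\gr,M+1)$, the set of $x\in I_q$ for which $S_n(x)$ does not converge to $I_q$ has Hausdorff dimension $\dim_H\uu_q$.
\end{cmain}

The closest earlier metric results that we know give density of $\bigcup_nS_n(x)$. This was proved by Sidorov \cite{Si03} for every $q$ and almost every $x$, and by Peres and Solomyak \cite{PS} for the midpoint of $I_q$ and almost every $q$ (both with $M=1$). To control gaps one needs density at a prescribed time $n$, uniformly in $x$.

\begin{remark}
\begin{enumerate}
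\item Some bases must be excluded. If $q$ is a Pisot number, then $X(q)$ is uniformly discrete \cite{Ga}, so $G_\ep(T)\asymp T$ for small $\ep$. We do not know whether the exceptional set is countable. The bound $G_1(T)\ge T^{h(q)-o(1)}$ holds for every $q\in(\gr,M+1)$, by Lemma \ref{l51} and the continuity of $H$.
\item We do not treat bases below $\gr$. In particular, Komornik's conjecture is not settled here.
\end{enumerate}
\end{remark}

The idea of the proof is as follows. If a point lies in a large gap at level $n$, then all of its remainders lie in large gaps at a lower level $k$. As $q$ runs through an interval of length about $q^{-k}$, the gaps of level $k$ hardly move, while the remainders slide past one another at different speeds. Revealing the base one scale at a time in this way is reminiscent of the Erd\H os--Kahane argument. The speeds are separated by the transversality technique of \cite{PoS,So}. A point with many remainders therefore gives a planar set with many small projections, and Bourgain's theorem \cite{Bo} forces that set to be small. Points with few remainders are counted by $\us_q$.

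Section \ref{s2} contains the facts we need about prefixes and transversality. Section \ref{s3} gives the main estimates. Theorem \ref{main:2} is proved in Section \ref{s4}, and Theorem \ref{main:1} and Corollary \ref{cor:3} in Section \ref{s5}.

\section{Prefixes and transversality}\label{s2}

Let $\Sigma_n$ be the set of words of length $n$, let $\sigma$ be the shift, and let $\overline c$ be the reflection $(M-c_i)$. For $q\in(\gr,M+1)$ we have $1<u_q<2$, so each $x\in I_q$ has one or two possible first digits. A sequence $c$ belongs to $\us_q$ if and only if
\begin{equation}\label{e21}
\pi_q(\sigma^ic)<1\ \text{ whenever }c_i<M,\qquad \pi_q(\overline{\sigma^ic})<1\ \text{ whenever }c_i>0 .
\end{equation}

Put $X_n=X_n(q):=q^n\pi_q(\Sigma_n)$. This set agrees with $X(q)$ on $[0,q^n)$. It is symmetric about a point smaller than $u_qq^n/2$, and its gaps have length at most $2$. Hence for large $n$:
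\begin{equation}\label{e22}
\begin{gathered}
\text{each gap of $X(q)$ with endpoints in $[0,q^n)$ is a gap of $X_n$, and}\\
\text{each gap of $X_n$, or else its mirror image, is such a gap of $X(q)$.}
\end{gathered}
\end{equation}

By \cite[Theorems 1.8 and 1.12, Remarks 1.5]{DKL}, there is a closed null set of bases, containing all $q$ with $1\in\uu_q$, such that on each complementary interval $\us_q$ is a fixed subshift of finite type. It therefore suffices to work in a compact subinterval $J=[q_0,q_1]\subset(\gr,M+1)$ of one complementary interval. Fix $q_2>q_1$ in the same complementary interval. Write $\us$ for the subshift, $H$ for its entropy and $b_n:=\#B_n(\us)$. Counting paths in a finite graph gives
\begin{equation}\label{e23}
b_n\asymp n^de^{Hn}
\end{equation}
for some integer $d\ge0$.

The letter $C$ denotes constants that may depend on $J$ and on other fixed parameters, but never on word lengths. The maps $q\mapsto\pi_q(c)$ are Lipschitz on $J$, uniformly in $c$. By compactness there is $\tau_0>0$ such that, for $q\in J$,
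\begin{equation}\label{e24}
\text{every point of $I_q$ within $3\tau_0$ of $\pi_q(c)$, $c\in\us$, has $c_1$ as its only first digit.}
\end{equation}

We need prefixes that survive small changes of $x$ and $q$. Fix $\delta>0$ with $2\delta<u_{q_1}-1$ and $q_1(1+2\delta)<q_2$.

\begin{definition}
A digit $a$ is \emph{safe} at $x$ if $T_ax\in I_q$, and moreover $T_ax\ge\delta$ unless $a=0$, and $T_ax\le u_q-\delta$ unless $a=M$. A word is \emph{safe} at $x$ if each digit is safe at the preceding remainder. A point with two safe digits is a \emph{fork}. For a prefix $w$ of $x$, an index $i$ is \emph{quiet} if $w_i$ is the only safe digit at $T_{w_1\ldots w_{i-1}}x$, and \emph{active} otherwise.
\end{definition}

Since $u_q-2\delta>1$, every $x\in I_q$ has a safe digit.

\begin{lemma}\label{l22}
There is $\delta_1>0$ with the following property. Let $w\in\Sigma_m$ be safe at $x$ in base $q\in J$. If $q'\in J$, $x'\in I_{q'}$ and $|x-x'|+|q-q'|\le\delta_1q^{-m}$, then $w$ is a prefix of $x'$ in base $q'$.
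\end{lemma}

\begin{proof}
We have $x-\pi_q(w)\ge\delta q^{-m}$ unless $w=0^m$, and $\pi_q(wM^\infty)-x\ge\delta q^{-m}$ unless $w=M^m$. By the Lipschitz property, $\pi_{q'}(w)\le x'\le\pi_{q'}(wM^\infty)$ once $\delta_1$ is small.
\end{proof}

Let $\ww_n(\gamma)$ be the set of $w\in\Sigma_n$ which, for some $q\in J$ and $x\in I_q$, are a prefix of $x$ with at most $\gamma n$ active indices.

\begin{lemma}\label{l23}
\begin{enumerate}[{\rm(i)}]
\item There is $L$ such that $w_1\ldots w_{n-L}\in B_{n-L}(\us)$ for all $w\in\ww_n(0)$ with $n>L$. In particular $\#\ww_n(0)\le Cb_n$, and a point with a prefix in $\ww_n(0)$ is within $Cq^{-n}$ of $\uu_q$.
\item For each $\eta>0$ there is $\gamma>0$ such that $\#\ww_n(\gamma)\le Ce^{(H+\eta)n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the prefix to an expansion $c$. If $i$ is quiet and $c_i<M$, then $c_i+1$ is not safe, so $\pi_q(\sigma^ic)<1+\delta$. Thus
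\[
\pi_{q_2}(\sigma^ic)\le q_1(1+\delta)/q_2<1 .
\]
The reflected inequality holds when $c_i>0$. By \eqref{e21}, any limit of longer and longer quiet words lies in $\us_{q_2}=\us$.

Choose $r$ such that $\us$ is determined by $B_r(\us)$. By compactness, for some $L\ge r$ every word of $\ww_L(0)$ begins with a word of $B_r(\us)$. Applying this to the subwords of $w$ proves (i).

For (ii), a word is specified by its active indices, the digits there, and at most $\gamma n+1$ quiet stretches. A quiet stretch of length $j$ has at most $Ce^{(H+\eta/2)j}$ possibilities. Now take $\gamma$ small.
\end{proof}

The next lemma is the usual transversality property \cite{PoS,So}. It holds on the whole range $q>\gr$, and we include the short proof.

\begin{lemma}\label{l24}
Let $a,b\in\Sigma_m$ first differ at the index $i$, and let $g(q):=q^m(\pi_q(a)-\pi_q(b))$.
\begin{enumerate}[{\rm(i)}]
\item The set of $q\in J$ with $|\pi_q(a)-\pi_q(b)|\le t$ has measure at most $Cq_1^it$.
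\item For each $K$ there is $C$ such that, for $q$ in a fixed neighbourhood of $J$, if $m-i\ge C$ and $|g(q)|\le K$, then
\[
C^{-1}q^{m-i}\le|g'(q)|\le Cq^{m-i}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $a_i>b_i$. Put $r=3$ if $M=1$, $r=2$ if $M=2$, and $r=1$ if $M\ge3$. Let $F(q):=q^{i+r}(\pi_q(a)-\pi_q(b))$. Then
\[
q^{1-r}F'(q)\ge r-M\sum_{j\ge1}|r-j|\,q^{-j}.
\]
The right side increases with $q$. At $q=\gr$ it equals $3-\gr^2>0$ for $M=1$, and $0$ for $M=2$. For $M\ge3$ it equals $1-M/(\gr-1)^2\ge0$. Hence $C^{-1}\le F'\le C$ near $J$, which gives (i). Part (ii) follows from
\[
g'=q^{m-i-r}F'+(m-i-r)g/q. \qedhere
\]
\end{proof}

In the situation of (ii), $g$ sweeps out $[-K,K]$ at speed $\asymp q^{m-i}$ within distance $Cq^{i-m}$ of $q$. Also, by (i) and the Borel--Cantelli lemma, almost every $q\in J$ satisfies, for all large $m$,
\begin{equation}\label{e25}
|\pi_q(a)-\pi_q(b)|\ge\Lambda^{-m}\quad\text{for distinct }a,b\in\Sigma_m,\qquad\Lambda:=2(M+1)^3 .
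\end{equation}

Write $\cn(A,\rho)$ for the least number of balls of diameter $\rho$ needed to cover $A$. We use the following form of Bourgain's projection theorem \cite{Bo}; see \cite[Theorem 1]{He}.

\begin{theorem}[Bourgain]\label{t25}
Given $\alpha\in(0,1)$ and $\kappa>0$, there is $s>0$ such that the following holds for each $K$ and all small enough $\rho$. Let $P\subset[-1,1]^2$ satisfy $\cn(P,\rho)\ge\rho^{-2\alpha+s}$, and let $\nu$ be a probability measure on $[-K,K]$. Suppose that for every disc $B$ and every interval $B'$ of radius $r\ge\rho$,
\[
\cn(P\cap B,\rho)\le\rho^{-s}r^\kappa\cn(P,\rho),\qquad \nu(B')\le\rho^{-s}r^\kappa .
\]
Then $\cn(\{\zeta+v\xi:(\zeta,\xi)\in P\},\rho)\ge\rho^{-\alpha-s}$ for some $v$ in the support of $\nu$.
\end{theorem}

\section{Points lying in large gaps}\label{s3}

Define
\[
E_n^\ep(q):=\{x\in I_q:\ \dist(x,\pi_q(\Sigma_n))\ge\ep q^{-n}\},\qquad e_n^\ep(q):=\cn(E_n^\ep(q),q^{-n}).
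\]
Considering midpoints of gaps, we get from \eqref{e22} that
\begin{equation}\label{e31}
G_{2\ep}(q^n)\le Ce_n^\ep(q).
\end{equation}
The basic property of these sets is immediate from the definition:
\begin{equation}\label{e32}
x\in E_n^\ep(q)\quad\Longrightarrow\quad T_wx\in E_{n-m}^\ep(q)\ \text{ for every prefix $w\in\Sigma_m$ of $x$, $m\le n$.}
\end{equation}

We start with a weak bound. It rests on mean porosity, in the sense of Koskela and Rohde \cite{KR}.

\begin{lemma}\label{l31}
For each $\ep\in(0,1)$ there is $\alpha<1$ such that $e_n^\ep(q)=O(q^{\alpha n})$ for almost every $q\in J$.
\end{lemma}

\begin{proof}
Since $H<\log q_0$, we can choose $\gamma>0$ and $\alpha_0<1$ with $\#\ww_n(\gamma)\le Cq_0^{\alpha_0n}$. For $x\in E_n^\ep(q)$ let $a$ be the prefix of length $n$ of its greedy expansion. It suffices to count the words $a\notin\ww_n(\gamma)$ that arise in this way.

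Choose $t\in\frac\ep2\mathbb Z\cap[0,2]$ with $|T_ax-t|\le\ep/2$. Then $q$ lies in the closed set
\[
Z(a,t):=\{p\in\mathbb R:\ |g_b(p)-t|\ge\ep/2\text{ for all }b\in\Sigma_n\},
\]
where $g_b(p)$ is the polynomial $p^n(\pi_p(b)-\pi_p(a))$.

Let $i\le n-C$ be an active index of $a$. Some prefix $b\in\Sigma_n$ of $x$ first differs from $a$ at $i$, and $|g_b(q)|\le2$. By Lemma \ref{l24}(ii) there is a solution of $g_b(p)=t$ within $Cq^{i-n}$ of $q$, and its distance from $Z(a,t)$ is $\asymp q^{i-n}$. So the complement of $Z(a,t)$ has a Whitney interval $\Delta$ of length $\asymp q^{i-n}$ whose dilate $K\Delta$ contains $q$. Here $K$ is a constant.

There are more than $\gamma n$ active indices. Hence, for some $c>0$ and all large $n$,
\[
\Phi(q):=\sum_\Delta\mathbf 1_{K\Delta}(q)\ge cn,
\]
where the sum runs over the Whitney intervals in a fixed bounded neighbourhood of $J$.

These intervals are disjoint, so $\|\Phi\|_{L^r}\le Cr$ for $r\ge2$. This is Bojarski's lemma \cite{Boj}. Indeed, for $\phi\ge0$ the integral $\int\phi\,\Phi$ is at most $K$ times the integral of the Hardy--Littlewood maximal function of $\phi$ over $\bigcup\Delta$, and the maximal operator has norm $O(r)$ on $L^{r/(r-1)}$. Apply Chebyshev's inequality with $r$ a small multiple of $n$, and sum over $t$. We find that a given word $a$ arises only for a set of bases of measure at most $Ce^{-c'n}$, where $c'>0$ depends on $J$ and $\ep$.

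Greedy sequences in bases $q\le p$ are also greedy in base $p$ \cite{Pa}, and they have at most $Cp^n$ prefixes of length $n$ \cite{Re}. Cut $J$ into intervals $[p',p]$ with $p/p'\le e^{c'/4}$. On each, the number of words in question has integral at most $Cp^ne^{-c'n}$. By the Borel--Cantelli lemma it is $O(q^ne^{-c'n/2})$ almost everywhere.
\end{proof}

The main estimate will be used both for $E_n^\ep$ and for its part away from $\uu_q$. For $\tau\ge0$ put
\[
D_\tau(q):=\{x\in I_q:\dist(x,\uu_q)\ge\tau\},\qquad F_n^\ep(q):=E_n^\ep(q)\cap D_\tau(q),
\]
and $f_n^\ep(q):=\cn(F_n^\ep(q),q^{-n})$. Call a word $w$ \emph{good} at $x$ if it is safe and $\dist(T_wx,\uu_q)\ge q_0\tau$. For $\tau=0$ we have $F_n^\ep=E_n^\ep$, and good just means safe.

\begin{definition}
A point $x$ is \emph{$(\kappa,\theta,m)$-rich} if the good words of length $m$ at $x$ carry a probability measure $\nu$ such that
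\[
\nu\{w:w\text{ begins with }v\}\le q^{-\kappa j}\qquad\text{for all }v\in\Sigma_j\text{ with }\theta m\le j\le m .
\]
\end{definition}

\begin{proposition}\label{p33}
Let $\tau\ge0$ and $0<\ep'<\ep$. Let $Q\subset J$ be a set such that, for each $q\in Q$, every point of $D_\tau(q)$ has a good digit and $f_n^{\ep'}(q)=O(q^{\beta n})$, where $\beta>0$.
\begin{enumerate}[{\rm(i)}]
\item For $\alpha\in(0,1)$ and $\kappa>0$ there is $\theta=\theta(\alpha,\kappa)\in(0,1)$ with the following property. If $\beta\le\alpha+\theta$, then for almost every $q\in Q$ the $(\kappa,\theta,\lfloor n/3\rfloor)$-rich points of $E_n^\ep(q)$ can be covered by $O(q^{(\alpha-\theta)n})$ intervals of length $q^{-n}$.
\item Let $\tau=0$ and $\gamma,\theta>0$. For almost every $q\in Q$, all large $n$ and all $m\in[\theta n/4,n/3]$, the forks in $E_n^\ep(q)$ having a prefix in $\ww_m(\gamma)$ can be covered by
\[
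n^3\,\#\ww_m(\gamma)\,q^{\beta n-m}
\]
intervals of length $q^{-n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
After splitting $Q$ into countably many parts, we may assume that $f_j^{\ep'}(q)\le Cq^{\beta j}$ for all $j\ge0$ and $q\in Q$. Let $m\le n/3$ be as in (i) or (ii), and put $k:=n-m\ge2m$.

\emph{Step 1: freezing the base.} Fix a small constant $\delta_2>0$. Cut $J$ into intervals $V$ whose length lies between $\delta_2p^{-k}/4$ and $\delta_2p^{-k}$ for $p\in V$. Consider one that meets $Q$. Choose $p\in V\cap Q$ and set
\[
\rho:=p^{-m},\qquad A:=F_k^{\ep'}(p)\cup[u_p,u_p+p^{-k}].
\]
We claim that for $0\le j\le k$ and every interval $\Delta$ of length $p^{j-k}$,
\begin{equation}\label{e33}
\cn(A\cap\Delta,p^{-k})\le Cp^{\beta j}.
\end{equation}
For $j=k$ this is the hypothesis. For $j<k$, cut $\Delta$ into boundedly many pieces of length $\delta_2p^{j-k}$. In a piece meeting $F_k^{\ep'}(p)$, choose a point of that set and a good word $w$ of length $k-j$ at it. If $\delta_2$ is small, Lemma \ref{l22} and \eqref{e32} show that $T_w$ maps the part of $F_k^{\ep'}(p)$ in this piece into $F_j^{\ep'}(p)$. This proves \eqref{e33}.

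Next cut $[0,2]$ into $O(1/\rho)$ \emph{cells} of length $\delta_2\rho$. To each cell that contains a point of the type being counted, for some base in $V\cap Q$, attach a set $\mathcal T\subset\Sigma_m$ of words that are good at one such point.
\begin{itemize}
\item In case (i), $\mathcal T$ is the support of the measure $\nu$.
\item In case (ii), $\mathcal T$ consists of two safe words with different first digits. Here only $O(\#\ww_m(\gamma))$ cells occur.
\end{itemize}
For every $q\in V$ and every $x\in E_n^\ep(q)$ in the cell,
\begin{equation}\label{e34}
T_{w,q}\,x\in A\qquad\text{for all }w\in\mathcal T .
\end{equation}
Indeed, $T_{w,q}x\in E_k^\ep(q)$ by Lemma \ref{l22} and \eqref{e32}. The sets $\pi_q(\Sigma_k)$, $I_q$ and $\uu_q$ move by at most $C\delta_2p^{-k}$ as $q$ varies in $V$. Also $T_{w,q}x$ is within $C\delta_2$ of the remainder of the chosen point. So \eqref{e34} holds when $\delta_2$ is small in terms of $\ep-\ep'$ and, if $\tau>0$, of $(q_0-1)\tau$.

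\emph{Step 2: passing to the plane.} Fix a cell and a word $a\in\mathcal T$. For $w\in\mathcal T$ put
\[
g_w(q):=T_{w,q}x-T_{a,q}x=q^m(\pi_q(a)-\pi_q(w)),\qquad v_w:=\rho\,g_w'(p).
\]
The words of $\mathcal T$ are prefixes of a common point in some base of $V$. Since $|g_w'|\le Cmp^m$, it follows that $|g_w|\le3$ on $V$. By Lemma \ref{l24}(ii) we have $|v_w|\le C$, and
\begin{equation}\label{e35}
|v_w-v_{w'}|\ge C^{-1}p^{-i}\qquad\text{if $w$ and $w'$ first differ at }i\le m-C .
\end{equation}

Cover $A$ by consecutive intervals $\Delta=[z_\Delta,z_\Delta+p^{m-k}]$. Use the coordinates
\[
z=z_\Delta+p^{m-k}\zeta,\qquad q=p+p^{-k}\xi .
\]
Let $P_\Delta\subset[-1,1]^2$ be the set of $(\zeta,\xi)$ such that $z\in\Delta$, $q\in V$, and $z+g_w(q)\in A$ for all $w\in\mathcal T$. Since $|g_w''|\le Cm^2p^m$ and $k\ge2m$, Taylor's formula gives
\begin{equation}\label{e36}
z+g_w(q)=z_\Delta+g_w(p)+p^{m-k}\big(\ell_w(\zeta,\xi)+O(\rho)\big),\qquad \ell_w(\zeta,\xi):=\zeta+v_w\xi .
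\end{equation}
Together with \eqref{e33}, this shows that for each disc $B$ of radius $r\in[\rho,2]$,
\begin{equation}\label{e37}
\cn(\ell_w(P_\Delta\cap B),\rho)\le C(r/\rho)^\beta\qquad\text{for all }w\in\mathcal T .
\end{equation}

Now let $b\in\mathcal T$ with $v_b\ne0$. Since $v_a=0$, every $P'\subset P_\Delta$ satisfies
\begin{equation}\label{e38}
\cn(P',\rho)\le C|v_b|^{-1}\,\cn(\ell_aP',\rho)\,\cn(\ell_bP',\rho).
\end{equation}
Put $n_\Delta:=\cn(\ell_aP_\Delta,\rho)$ and $n'_\Delta:=\cn(\ell_bP_\Delta,\rho)$. By \eqref{e36}, each of these is controlled by the part of $A$ in an interval of length $Cp^{m-k}$. These intervals have bounded overlap as $\Delta$ varies. Hence
\begin{equation}\label{e39}
\sum_\Delta n_\Delta+\sum_\Delta n'_\Delta\le C\,\cn(A,p^{-k})\le Cp^{\beta k}.
\end{equation}

Finally, apply \eqref{e34} with $z=T_{a,q}x$. For $q\in V$, the number of intervals of length $q^{-n}$ needed to cover the part of $E_n^\ep(q)$ in our cell is at most $C$ times the number of $\rho$-grid squares that meet $P_\Delta$ and the line $\xi=p^k(q-p)$, summed over $\Delta$. The mean of this majorant over $q\in V$ is at most
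\begin{equation}\label{e310}
C\rho\sum_\Delta\cn(P_\Delta,\rho).
\end{equation}

\emph{Step 3: proof of (ii).} Let $b$ be the second word of $\mathcal T$. Then $|v_b|\ge C^{-1}$ by \eqref{e35}. By \eqref{e37}--\eqref{e39},
\[
\sum_\Delta\cn(P_\Delta,\rho)\le C\rho^{-\beta}p^{\beta k}=Cp^{\beta n}.
\]
Summing \eqref{e310} over the cells gives a mean of at most $C\#\ww_m(\gamma)p^{\beta n-m}$ on each $V$. Markov's inequality and the Borel--Cantelli lemma now give (ii).

\emph{Step 4: proof of (i).} We may assume $\kappa\le\alpha$. Let $s<1$ be given by Theorem \ref{t25} and put $\theta:=s/40$. We may also assume $\beta=\alpha+\theta$. By richness, some $b\in\mathcal T$ differs from $a$ within the first $\lceil\theta m\rceil$ digits. Thus $|v_b|\ge C^{-1}\rho^\theta$. We claim that, for large $n$,
\begin{equation}\label{e311}
\cn(P_\Delta,\rho)\le\rho^{-2\alpha+s/2}.
\end{equation}

Suppose not. By \eqref{e37} and \eqref{e38}, each disc $B$ of radius $r\in[\rho,1]$ satisfies
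\[
\cn(P_\Delta\cap B,\rho)\le C\rho^{-\theta}(r/\rho)^{2\alpha+2\theta}\le C\rho^{-3\theta-s/2}\,r^\kappa\,\cn(P_\Delta,\rho).
\]
By \eqref{e35}, words whose slopes $v_w$ lie in an interval of radius $r\ge\rho$ share their first $\log_p(1/r)-C$ digits. So the image of $\nu$ under $w\mapsto v_w$ gives such an interval mass at most $C\rho^{-\theta}r^\kappa$. Theorem \ref{t25} now yields $w\in\mathcal T$ with $\cn(\ell_wP_\Delta,\rho)\ge\rho^{-\alpha-s}$. This contradicts \eqref{e37}, and \eqref{e311} follows.

We also have $\cn(P_\Delta,\rho)\le C\rho^{-\theta}n_\Delta n_\Delta'$ by \eqref{e38}. Take the geometric mean of the two bounds, and use the Cauchy--Schwarz inequality with \eqref{e39}:
\[
\sum_\Delta\cn(P_\Delta,\rho)\le C\rho^{-\alpha+s/4-\theta/2}\,p^{(\alpha+\theta)k}\le Cp^{(\alpha-2\theta)n}.
\]
There are $O(1/\rho)$ cells, so by \eqref{e310} the total majorant has mean at most $Cp^{(\alpha-2\theta)n}$ on each $V$. The Borel--Cantelli lemma completes the proof.
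\end{proof}

\section{Characterizations of $\bb_2$}\label{s4}

In this section we prove Theorem \ref{main:2}. The first assertion below is Sidorov's criterion \cite{Si09}.

\begin{lemma}\label{l41}
A base $q\in J$ lies in $\bb_2$ if and only if $\pi_q(c)-\pi_q(c')=1$ for some $c,c'\in\us$. Thus $\bb_2\cap J$ is closed. It is a null set if $h(q_0)<1/2$.
\end{lemma}

\begin{proof}
If $x$ has exactly two expansions, let $c$ and $c'$ be their tails after the first disagreement. Conversely, $\pi_q(0c)=\pi_q(1c')$ has exactly two expansions, because it has at most two first digits. Closedness follows from the compactness of $\us$. Truncating $c$ and $c'$ and using Lemma \ref{l24}(i), we see that $\bb_2\cap J$ has measure at most $Cb_n^2q_0^{-n}$ for every $n$.
\end{proof}

Next we rule out expansions that branch regularly, but only into unique expansions. For $L\ge1$ let $\mathbf K_L(q)$ be the set of sequences $a$ with the following property: among any $L$ consecutive indices there is an index $i$ such that
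\[
\pi_q(a_ia_{i+1}\ldots)=\pi_q(a'c)\qquad\text{for some digit }a'\ne a_i\text{ and some }c\in\us .
\]

\begin{lemma}\label{l42}
For almost every $q\in J$, the set $\mathbf K_L(q)$ is empty.
\end{lemma}

\begin{proof}
Each $\mathbf K_L(q)$ is a subshift, and $\{(q,a):a\in\mathbf K_L(q)\}$ is closed. Let $\beta(q)$ be its entropy, with $\beta(q)=-\infty$ if it is empty. Put $c_0:=\log q_0-H>0$. It suffices to show that if $\beta\le t$ almost everywhere, then $\beta\le t-c_0/2$ almost everywhere.

Suppose $\beta(q_*)\le t$. Choose $r$ with $\#B_r(\mathbf K_L(q_*))\le e^{(t+c_0/4)r}$. For $q$ in a neighbourhood of $q_*$ we have $B_r(\mathbf K_L(q))\subset B_r(\mathbf K_L(q_*))$. So all the sets $B_n(\mathbf K_L(q))$ lie in one set of at most $Ce^{(t+c_0/4)n}$ words.

Fix such a word $a$. If $a\in B_n(\mathbf K_L(q))$, then $|\pi_q(a)-\pi_q(b)|\le Cq_0^{-n}$ for one of $Cb_n$ words $b$, each differing from $a$ within the first $L$ digits. By Lemma \ref{l24}(i) this confines $q$ to a set of measure at most $Cb_nq_0^{-n}$. Hence $\#B_n(\mathbf K_L(q))$ has integral at most $Cn^de^{(t-3c_0/4)n}$ over the neighbourhood. So $\beta\le t-c_0/2$ almost everywhere in it. Countably many such neighbourhoods cover almost all of $J$.
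\end{proof}

Suppose now that $J\cap\bb_2=\emptyset$. By Lemma \ref{l41} and compactness we can fix $\tau\in(0,\tau_0)$ with $q_0\tau<\delta$ such that, for $q\in J$, two points at distance $1$ are never both within $q_0\tau$ of $\uu_q$. By \eqref{e24}, all forks lie in $D_\tau(q)$.

\begin{proposition}\label{p43}
With $J$ and $\tau$ as above, for almost every $q\in J$ and every $\ep>0$ the set $F_n^\ep(q)$ is empty for all large $n$.
\end{proposition}

\begin{proof}
\emph{Step 1: every $x\in D_\tau(q)$ has a good digit.} If $x$ is a fork, its two remainders differ by $1$, so the claim follows from the choice of $\tau$. Otherwise let $a$ be the only safe digit at $x$, and suppose that $|T_ax-\pi_q(c)|<q_0\tau$ for some $c\in\us$. As in the proof of Lemma \ref{l23}, we get $\pi_q(c)<1+2\delta$ if $a<M$, and $\pi_q(\overline c)<1+2\delta$ if $a>0$. By \eqref{e21}, $ac\in\us_{q_2}=\us$. But $|x-\pi_q(ac)|<\tau$, a contradiction.

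\emph{Step 2: for almost every $q$ there is $L$ such that every $x\in D_\tau(q)$ has two good words of length $L$.} By Lemma \ref{l23}(i) there is $L_0$ such that, starting from any point of $D_\tau(q)$, the safe digits lead to a fork in fewer than $L_0$ steps.

Suppose that for each $L$ some $x_L\in D_\tau(q)$ has only one good word $a^{(L)}$ of length $L$. By Step 1, all remainders along $a^{(L)}$ lie in $D_\tau(q)$. So any $L_0$ consecutive indices of $a^{(L)}$ include an active index $i$. Let $y$ be the remainder obtained by choosing the other safe digit at $i$. No safe word of length less than $L-i$ takes $y$ into $D_\tau(q)$, since Step 1 would then produce a second good word. In particular $y$ has a quiet prefix of length $L-i$, so it is within $Cq^{i-L}$ of $\uu_q$.

Any limit point of the words $a^{(L)}$ therefore belongs to $\mathbf K_{L_0}(q)$. By Lemma \ref{l42}, this happens only for a null set of bases.

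\emph{Step 3: subexponential growth.} Fix $L$, and let $Q$ be the set of bases for which this $L$ works in Step 2. For $q\in Q$ and $x\in D_\tau(q)$, choose one of two good blocks of length $L$ at random, repeatedly, and complete the word to length $m$ by Step 1. This shows that $x$ is $(\kappa,\theta,m)$-rich with $\kappa:=\log2/(2L\log q_1)$, for every $\theta>0$ and all $m\ge2L/\theta$.

Fix $\ep_0\in(0,1)$. Let $\alpha$ be the infimum of those $\alpha'>0$ such that $f_n^\ep(q)=O(q^{\alpha'n})$ for every $\ep>\ep_0$ and almost every $q\in Q$. Lemma \ref{l31} gives $\alpha<1$. If $\alpha>0$, then Proposition \ref{p33}(i), applied with $\ep_0<\ep'<\ep$, lowers the exponent to $\alpha-\theta(\alpha,\kappa)$. This is absurd, so $\alpha=0$. As $\ep_0$ is arbitrary, $f_n^\ep(q)=e^{o(n)}$ for every $\ep>0$ and almost every $q\in Q$.

\emph{Step 4: conclusion.} Take such a base that also satisfies \eqref{e25}. Suppose $x\in F_n^\ep(q)$ with $n$ large, and put $j:=\lfloor n\log q/\log\Lambda\rfloor$. There are at least $2^{\lfloor j/L\rfloor}$ good words of length $j$ at $x$. Their remainders lie in $F_{n-j}^\ep(q)$, and by \eqref{e25} they are $q^{j-n}$-separated. This contradicts Step 3.
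\end{proof}

For the converse we use density points.

\begin{proposition}\label{p44}
For almost every $q\in\bb_2\cap J$, the gap lengths of $X(q)$ are dense in $[0,1/2]$.
\end{proposition}

\begin{proof}
Fix an open interval $W\subset(0,1/2)$ with rational endpoints, and let $q\in\bb_2$ be interior to $J$. We show that for all large $n$ there is an interval of bases of length $\asymp q^{-n}$, within $O(q^{-n})$ of $q$, for which the spectrum has a gap with length in $W$. The Lebesgue density theorem then finishes the proof.

Choose $c,c'\in\us$ with $\pi_q(c)-\pi_q(c')=1$. Since $1\notin\uu_q$, neither sequence is $0^\infty$ or $M^\infty$. Put
\[
z(p):=p^n\pi_p(c_1\ldots c_n),\qquad z'(p):=p^n\pi_p(c'_1\ldots c'_n).
\]
By uniqueness of the expansion, $z(q)$ is the only point of $X_n(q)$ in the interval $q^n\pi_q(c)-[0,u_q]$. So it is an endpoint of a gap of $X_n(q)$ of length at least $u_q/2>1/2$.

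By \eqref{e24}, for $p\in J$ every word representing a point of $X_n(p)$ within distance $5$ of $z(p)$ agrees with $c$ in its first $n-C$ digits. The positions of these points relative to $z(p)$ are thus values of polynomials of bounded degree and height. Consequently, for $|p-q|=O(q^{-n})$, the set $X_n(p)$ has a gap $\Gamma(p)$ whose endpoints relative to $z(p)$ are within $o(1)$ of those at $q$. In the same way we obtain a gap $\Gamma'(p)$ near $z'(p)$.

Since $u_p<2$, the set $X_{n+1}(p)$ coincides near $z(p)$ with $X_n(p)\cup(p^n+X_n(p))$. So $\Gamma(p)\cap(p^n+\Gamma'(p))$ is a gap of $X_{n+1}(p)$ whenever it is non-empty. The offset $p^n+z'(p)-z(p)$ has modulus at most $2$ at $p=q$. By Lemma \ref{l24}(ii), it sweeps out $[-4,4]$ at speed $\asymp q^n$. Hence the length of the intersection lies in $W$ on an interval of bases of the required size. Now apply \eqref{e22}.
\end{proof}

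\begin{proof}[Proof of Theorem \ref{main:2}]
The implications (ii) $\Rightarrow$ (iii) and (iv) $\Rightarrow$ (i) are clear. Proposition \ref{p44} gives (iii) $\Rightarrow$ (i). For the remaining implications we may assume $J\cap\bb_2=\emptyset$, by Lemma \ref{l41}. Let $q$ satisfy the conclusion of Proposition \ref{p43}.

We first prove (ii). Let $n$ be large, and let $q^nx$ be the midpoint of a gap of $X_n$ of length at least $2\ep$. Then $x\in E_n^\ep(q)$, so $\dist(x,\uu_q)<\tau$. By \eqref{e24}, the words representing the two endpoints have the same first digit. The gap is therefore a translate of a gap of $X_{n-1}$. By induction, every gap length $\ge2\ep$ already occurs in a fixed finite union of the finite sets $X_n$.

For (iv), let $x\notin\uu_q$. Some remainder $y$ of $x$ has two first digits, so $y\ge1/q$ and $\dist(y,\uu_q)\ge3\tau_0$. For large $n$ and all $t\in[\ep,u_q-\ep]$, the point $y-tq^{-n}$ lies in $D_\tau(q)$, and hence not in $E_n^\ep(q)$. This means that $|T_wy-t|<\ep$ for some $w\in\Sigma_n$, and such a word is a prefix of $y$. Thus $S_n(y)\to I_q$, and so $S_n(x)\to I_q$.
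\end{proof}

\section{The number of large gaps}\label{s5}

The lower bound in Theorem \ref{main:1} is deterministic.

\begin{lemma}\label{l51}
For $\gr<p<q<M+1$ there is an integer $C$ such that $G_1(q^{n+C})\ge C^{-1}\#B_n(\us_p)$ for all large $n$.
\end{lemma}

\begin{proof}
Let $c\in\us_p\subset\us_q$ with $c_1<M$, and put $x_n:=\pi_q(\sigma^nc)$. Then $x_n\le p/q$ for all $n\ge1$. This follows from \eqref{e21} if $c_n<M$, and from $x_n\le x_{n-1}$ if $c_n=M$.

Let $z_n:=q^n\pi_q(c_1\ldots c_n)$. By \eqref{e21}, lexicographically smaller words represent points of $X_n$ to the left of $z_n$, and larger words represent points to the right. The gap to the right of $z_n$ therefore has length
\[
r_n=x_n+\phi_n,\qquad \phi_n:=\min\{q^{n-i}(1-x_i):\ i\le n,\ c_i<M\}.
\]
We have $r_n\le1$ if $c_n<M$, and $r_n=qr_{n-1}-M$ if $c_n=M$. Hence $1-p/q\le\phi_n\le1$ for all $n$. If $r_n\ne1$, the minimum is not attained at $i=n$, and so $\phi_n=q\phi_{n-1}$. It follows that $r_n=1$ at least once in any $C$ consecutive steps.

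By reflection, at least half of the words in $B_n(\us_p)$ start with a digit smaller than $M$. Each gives a gap of length $1$ in one of $X_n,\ldots,X_{n+C}$. Different words give different gaps at a given level. The lemma follows from \eqref{e22}.
\end{proof}

For the upper bound we take $\tau=0$. Choosing safe digits by tossing a fair coin at each fork gives the following alternative, with $\kappa:=\gamma\log2/\log q_1$:
\begin{equation}\label{e51}
\text{$x$ is $(\kappa,\theta,m)$-rich, or $x$ has a prefix in $\ww_j(\gamma)$ for some $j\in[\theta m,m]$.}
\end{equation}
Indeed, a safe word $v\notin\ww_j(\gamma)$ of length $j$ passes through more than $\gamma j$ forks, so it has probability at most $2^{-\gamma j}$.

\begin{lemma}\label{l52}
For almost every $q\in J$ and all $\ep,\eta>0$ we have $e_n^\ep(q)=O(q^{(h(q)+\eta)n})$.
\end{lemma}

\begin{proof}
Fix a subinterval $J'\subset J$ with rational endpoints, and fix $\ep_0\in(0,1)$. Let $\alpha$ be the infimum of those $\alpha'$ such that $e_n^\ep(q)=O(q^{\alpha'n})$ for every $\ep>\ep_0$ and almost every $q\in J'$. By Lemma \ref{l31}, $\alpha<1$. Since $h$ is continuous, it suffices to show that $\alpha\le\max_{J'}h$.

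Suppose instead that $\max_{J'}h<\alpha_1<\alpha$. By Lemma \ref{l23}(ii), choose $\gamma$ such that $\#\ww_j(\gamma)\le Cq^{\alpha_1j}$ for $q\in J'$. Let $\kappa$ be as in \eqref{e51}, and put $\theta=\theta(\alpha,\kappa)$ and $m=\lfloor n/3\rfloor$.

By Proposition \ref{p33}(i), the rich points of $E_n^\ep(q)$ contribute $O(q^{(\alpha-\theta)n})$ to $e_n^\ep(q)$. By \eqref{e51} and \eqref{e32}, the other points contribute at most
\[
\sum_{\theta m\le j\le m}\#\ww_j(\gamma)\,e^\ep_{n-j}(q)\le q^{\alpha n-(\alpha-\alpha_1)\theta n/3+o(n)} .
\]
Both exponents are smaller than $\alpha$ by an amount independent of $\ep$. This contradicts the definition of $\alpha$.
\end{proof}

To remove the loss $\eta$, we show that forks are exponentially rare. Let $R_n^\ep(q)$ be the number of intervals of length $q^{-n}$ needed to cover the forks in $E_n^\ep(q)$.

\begin{lemma}\label{l53}
For almost every $q\in J$ there is $c>0$ such that $R_n^\ep(q)=O(e^{(H-c)n})$ for every $\ep>0$.
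\end{lemma}

\begin{proof}
If $H=0$, then $\bb_2\cap J$ is closed and null by Lemma \ref{l41}. Proposition \ref{p43} then gives $R_n^\ep(q)=0$ for large $n$.

Let $H>0$. Fix $q_*\in J$ and put $\alpha:=h(q_*)\in(0,1)$. Choose $\gamma$ such that $\#\ww_j(\gamma)\le Cq^{(1+\alpha)j/2}$ for $q$ near $q_*$. Let $\kappa$ be as in \eqref{e51}, and put
\[
\theta:=\theta(\alpha,\kappa),\qquad\eta:=\theta(1-\alpha)/40 .
\]
Restrict $q$ to a neighbourhood of $q_*$ on which also $|h(q)-\alpha|<\eta$. By Lemma \ref{l52}, Proposition \ref{p33} applies to almost all of this neighbourhood with $\beta=\alpha+\eta$.

By part (i), the rich points contribute $O(q^{(\alpha-\theta)n})$ to $R_n^\ep(q)$. By \eqref{e51} and part (ii), the remaining forks contribute at most
\[
\sum_{\theta n/4\le j\le n/3}Cn^3q^{(\alpha+\eta)n-(1-\alpha)j/2}\le Cn^4q^{(\alpha-4\eta)n}.
\]
Therefore $R_n^\ep(q)=O(q^{(\alpha-2\eta)n})=O(e^{Hn}q^{-\eta n})$. Finitely many such neighbourhoods cover $J$.
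\end{proof}

\begin{proof}[Proof of Theorem \ref{main:1}]
Starting from $x\in E_n^\ep(q)$, follow the unique safe digits until a fork is reached or $n$ digits have been used. In the first case we obtain a word in $\ww_{n-j}(0)$ whose remainder is a fork in $E_j^\ep(q)$. In the second case we obtain a word in $\ww_n(0)$. By Lemma \ref{l23}(i), Lemma \ref{l53} and \eqref{e23}, almost every $q\in J$ satisfies
\[
e_n^\ep(q)\le Cb_n+C\sum_{j=1}^nb_{n-j}\,R_j^\ep(q)\le Cn^de^{Hn}\sum_{j\ge0}e^{-cj}\le Cb_n .
\]
With \eqref{e31}, this is the upper bound.

For the lower bound, apply Lemma \ref{l51} with $p<q$ so close to $q$ that $\us_p=\us$. This gives $G_\ep(q^n)\ge G_1(q^n)\ge C^{-1}b_n$. The last assertion follows from \eqref{e23}, the identity $e^{Hn}=q^{h(q)n}$, and the monotonicity of $G_\ep$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
The set in question contains $\uu_q$. Conversely, suppose that $S_n(x)$ misses an interval $(t-\ep,t+\ep)\subset I_q$. Then $x-tq^{-n}$ either is negative or belongs to $E_n^\ep(q)$. So if $S_n(x)\not\to I_q$, there is a rational $\ep>0$ such that $x$ lies within $2q^{-n}$ of $E_n^\ep(q)\cup\{0\}$ for infinitely many $n$. By Lemma \ref{l52}, for almost every $q$ the set of such $x$ has Hausdorff dimension at most $h(q)$.
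\end{proof}

\end{document}
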